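\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\mv}{\mathsf{s}}

\begin{document}

\title{Zero Lyapunov exponents for sensitive cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a cellular automaton (CA) on a full shift $S^\ZZ$.
Bressaud and Tisseur conjectured that if $T$ is sensitive, then some
configuration has a positive Lyapunov exponent. Hochman showed that
this fails on a specially constructed subshift, which left the case of
a full shift. We disprove the conjecture: there is a sensitive CA on
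$19$ symbols whose $t$-th iterate has radius $O(\log^2 t)$. We also
treat a measure-theoretic counterpart. There is a reversible,
topologically mixing CA for which the uniform Bernoulli measure is not
ergodic and has entropy zero.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

In a one-dimensional cellular automaton, a change made to one cell can
spread only at bounded speed. There are two standard ways to express
that changes really do spread. The automaton is \emph{sensitive} if no
finite pattern can shield its center forever from what lies outside it.
The \emph{Lyapunov exponents} of a configuration measure how fast an
influence from far away can arrive.

It is natural to expect the first notion to force positive values of
the second. A sensitive automaton can pass a signal through every
pattern, and it does so by a finite rule. One would like to repeat a
successful passage many times in a row, and obtain a signal of positive
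speed. This expectation is a conjecture of Bressaud and Tisseur
\cite{BT}, recorded in K\r{u}rka's survey \cite{Kurka}:

\begin{conjecture}\label{conj:BT}
Every sensitive cellular automaton has a configuration whose left or
right Lyapunov exponent is positive.
\end{conjecture}

Our main result, theorem \ref{thm:main}, refutes this conjecture. We
construct a sensitive automaton on a full shift in which no influence
travels further than $O(\log^2t)$ cells in $t$ steps, whatever the
configuration.

The method resembles Meyerovitch's construction of multidimensional
automata with finite positive entropy \cite{Mey}. There, information
moves along paths of Kari's tiles \cite{Kari}. Local rules force a long
path to fill a definite part of the region in which it lies, so only a
few disjoint paths fit around a given place. We apply a similar packing
argument to the trajectories of Turing machine heads. In our setting it
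shows that heads which have survived for a long time leave gaps between
them, and that they cannot relay a signal quickly across these gaps.

Section \ref{sec:background} fixes notation and reviews earlier work.
In section \ref{sec:construction} we build the automaton from a Turing
machine with three stated properties, and estimate its radius. Section
\ref{sec:machine} supplies the machine. In section \ref{sec:measure} we
turn to surjective automata, and show that topological mixing implies
neither ergodicity nor positive entropy of the uniform measure. Section
\ref{sec:remarks} lists some remaining questions.

\section{\label{sec:background}Preliminaries and background}

\subsection{Cellular automata and sensitivity}
Let $S$ be a finite set. A \emph{cellular automaton} (CA) is a
continuous map $T:S^{\ZZ^d}\to S^{\ZZ^d}$ commuting with translations.
Unless stated otherwise $d=1$, and intervals are intervals of integers.
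A bijective CA is called \emph{reversible}.

We call $T$ \emph{sensitive} if there is a finite set $F$ of cells with
the following property: for every $x$ and $N$, some $y$ agrees with $x$
on $[-N,N]^d$ and satisfies $(T^ty)_F\ne(T^tx)_F$ for some $t\ge0$. It
is \emph{transitive} if any two non-empty open sets $A,B$ satisfy
$T^tA\cap B\neq\emptyset$ for some $t>0$, and \emph{topologically
mixing} if they do so for all large $t$.

The \emph{trace} of $x$ in $F$ is the sequence $((T^tx)_F)_{t\ge0}$.
The topological entropy of $T$ is the supremum, over finite $F$, of the
exponential growth rate of the number of initial segments of such
traces. We write $\mu$ for the uniform Bernoulli measure. Every
surjective one-dimensional CA preserves $\mu$ \cite{Hedlund}, and
$h_\mu(T)$ is the supremum of the entropy rates of its trace processes.

\subsection{Lyapunov exponents}
Let $I_t^+(x)$ be the least $m\ge0$ such that, whenever $y$ agrees with
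$x$ on $[-m,\infty)$, the configurations $T^iy$ and $T^ix$ agree on
$[0,\infty)$ for all $0\le i\le t$. Define $I^-_t(x)$ symmetrically. The
\emph{Lyapunov exponents} of $x$ are
$$\lambda^\pm(x)=\liminf_{t\to\infty}\frac1t I_t^\pm(x).$$
See \cite{Sher,Tisseur} for these and related definitions.

Let $r(t)$ be the least $r$ such that, for every $x$, the pattern
$x_{[-r,r]}$ determines $(T^ix)_0$ for all $0\le i\le t$. By translation
invariance,
\begin{equation}\label{eq:I-r}
I_t^\pm(x)\le r(t)\qquad\text{for all }x\text{ and }t.
\end{equation}
Thus $r(t)=o(t)$ makes all the exponents vanish. This remains so if one
uses upper limits, averages over $x$, or maximizes over $x$ before
taking the limit.

\subs{}
\subsection{Turing machines}
A \emph{Turing machine} $M$ consists of finite sets $\Gamma$ of symbols
and $Q$ of states, and a map $Q\times\Gamma\to
Q\times\Gamma\times\{\pm1\}$. At each step the head reads its cell,
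changes state, writes a symbol and moves by one cell. The machine never
halts. A \emph{run} is a sequence of consecutive steps, started from an
arbitrary state on an arbitrary tape in $\Gamma^\ZZ$. Its \emph{range}
is the interval of cells which the head occupies during the run.

\subsection{The Lyapunov exponent problem}
Shereshevsky \cite{Sher} introduced Lyapunov exponents for CA and used
them to bound entropy, and Tisseur \cite{Tisseur} refined these bounds.
Bressaud and Tisseur \cite{BT} proved that perturbations of a positively
expansive CA travel at positive speed in every configuration. They also
found a sensitive CA whose exponents vanish almost everywhere for a
certain invariant measure. Conjecture \ref{conj:BT} asserts that
``almost'' cannot be removed.

The closest earlier results are two. Hochman \cite{Hochman} constructed
a subshift on which a CA acts sensitively with zero exponents. There,
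the subshift excludes the configurations which could carry fast signals.
Guillon and Salo \cite{GS} used aperiodic Turing machines to obtain
reversible CA of infinite order on a full shift with $r(t)=o(t)$; see
also \cite{CS}. In those automata each head is confined to its own
stretch of tape by permanent boundaries, so they are not sensitive. To
our knowledge, sensitivity and zero exponents have not previously been
combined on a full shift.

\section{\label{sec:construction}A sensitive CA with zero Lyapunov exponents}

Throughout this section $M$ is a Turing machine with $0,1\in\Gamma$ and
with the following properties, where $j$ is any non-negative integer.
\begin{enumerate}
\item[(P1)] The range of a run of at most $3^j$ steps has at most $j+4$
cells.
\item[(P2)] The range of a run of $3^{j+2}$ steps has at least $j+2$
cells.
\item[(P3)] There is a state $q_0$ with the following property. Start in
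state $q_0$ at cell $1$, with the symbol $1$ at cell $0$ and the symbol
$0$ everywhere else. Then the head visits no negative cell, and visits
every non-negative cell infinitely often.
\end{enumerate}
Section \ref{sec:machine} provides such a machine with $|\Gamma|=3$ and
$|Q|=4$.

Let
$$S=\{\square\}\cup\big(\Gamma\times(Q\cup\{\rhd,\lhd\})\big).$$
A cell in state $\square$ is \emph{empty}, and to \emph{erase} a cell is
to make it empty. Any other cell holds a symbol together with either a
\emph{head} (an element of $Q$) or an arrow. As in \cite{KO}, arrows
point to the head which owns the cell. The \emph{territory} of a head
$q$ is the maximal interval around it which is marked
$$\rhd\cdots\rhd\ q\ \lhd\cdots\lhd.$$
Either string of arrows may be empty or infinite. Different heads have
disjoint territories.

One step of our automaton $T:S^\ZZ\to S^\ZZ$ consists of three stages.
Each stage is carried out simultaneously at all cells.
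\begin{enumerate}
\item If a head has another head one or two cells to its left, its cell
is erased.
\item For each remaining head, at cell $i$ say, such that cell $i+1$ is
not marked $\lhd$: cell $i+1$ is set to $(0,\lhd)$ and cell $i+2$ is
erased.
\item Each head performs a step of $M$, and marks the cell which it
leaves with an arrow pointing to its new position. There is one
exception. If the step would take the head left, to a cell not marked
$\rhd$, then the cell of the head is erased instead.
\end{enumerate}
After the first stage the heads are at least three cells apart, so no
cell receives conflicting instructions. Hence $T$ is a CA, and its
radius is at most $5$. Heads are never created and never change their
order, so each head can be followed until it is erased. A cell at
distance at least $3$ from all heads is not changed by $T$.

Informally, a head takes whatever it needs on its right, and disappears
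if it runs out of room on its left.

\begin{lem}\label{lem:territory}
Follow a head $h$ in an orbit of $T$, for as long as it survives.
\begin{enumerate}
\item[(i)] Neither endpoint of its territory ever moves left. The left
endpoint stays fixed if there are no heads to the left of $h$.
\item[(ii)] The states and positions of $h$ are those of a run of $M$.
The initial tape of this run has the symbols of the initial territory of
$h$, and $0$ elsewhere. At all times, the symbols in the territory agree
with the tape of the run.
\item[(iii)] Suppose that $h$ is to the left of another head $h'$, and
that both survive until time $t'$. Then the position of $h$ at any time
$t\le t'$ is strictly left of the position of $h'$ at time $t'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $[a,b]$ be the territory of $h$ before one of the three stages.
Erasing other heads does not change it.

In the second stage, $h$ itself acts only if it is at $b$. It then gains
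the cell $b+1$, with symbol $0$, and it gains no other cell because
$b+2$ is erased. Heads to the right of $h$ change only cells beyond
$b+1$. A head to the left of $h$ may remove one or two cells from the
left end of the territory. No mark $\rhd$ is created, so nothing is
gained on the left.

In the third stage each head that moves stays in its own territory. Cell
$a-1$ could acquire the mark $\rhd$ only if another head moved from
there to $a$, which is impossible. Similarly, cell $b+1$ cannot acquire
the mark $\lhd$. So the territory remains $[a,b]$.

This proves (i). It also shows that only $h$ changes symbols in its
territory, and that a new cell enters the territory at most once, with
symbol $0$. This gives (ii). For (iii), the position of $h$ at time $t$
is at most the right endpoint of its territory at time $t'$, by (i), and
this territory lies to the left of $h'$.
\end{proof}

\begin{lem}\label{lem:sensitive}
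The automaton $T$ is sensitive.
\end{lem}

\begin{proof}
Fix $x$ and $N$. For $p<-N-2$, define $y^{(p)}$ as follows. It agrees
with $x$ on $[-N,N]$, has $(1,\rhd)$ at $p$ and $(0,q_0)$ at $p+1$, and
is empty elsewhere.

The head at $p+1$ is the leftmost head, so it is never erased in the
first stage and never loses territory. By lemma \ref{lem:territory} it
follows a translate of the run in (P3). This run never goes left of $p$,
so the head is not erased in the third stage either. It therefore visits
cell $0$ infinitely often, and after the first visit this cell remains
in its territory.

The head moves by one cell at every step. Hence cell $0$ of
$T^ty^{(p)}$ holds a head for infinitely many $t$, and all but finitely
many of these satisfy $t\equiv p+1\pmod 2$. So $y^{(p)}$ and $y^{(p-1)}$
have different traces at cell $0$, and at least one of these traces
differs from that of $x$.
\end{proof}

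We now estimate $r(t)$. For the next three lemmas, fix $j\ge40$ and put
$$L=3^{j+2},\qquad n=3^{j-40}.$$

Let $h$ be a head in an arbitrary configuration. Consider the first $n$
steps of the run in lemma \ref{lem:territory}(ii), stopping early if the
next step would cross the left end of the present territory of $h$. We
call the range $V_h$ of this run the \emph{forecast} of $h$. By (P1),
\begin{equation}\label{eq:forecast}
|V_h|\le j-36.
\end{equation}
In particular, $V_h$ depends only on the cells within distance $j$ of
$h$. By lemma \ref{lem:territory}, during the next $n$ steps of $T$ the
head stays in $V_h$ for as long as it survives, whatever the other heads
do.

An interval of five cells is \emph{quiet} if its distance from every
forecast is at least $3$. The cells of a quiet interval do not change
during the next $n$ steps.

Now let $z=T^sx$, where $x$ is arbitrary and $s\ge2L$. For a head $h$ of
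$z$, let $R_h$ be the union of its forecast in $z$ with the set of cells
which it occupied at times $s-2L,\dots,s$. By lemma
\ref{lem:territory}, the run which defines the forecast continues the
run which $h$ has followed so far. So $R_h$ is the range of a single run,
whose length is between $2L$ and $2L+n\le3^{j+3}$. By (P1) and (P2),
\begin{equation}\label{eq:range}
j+2\le|R_h|\le j+7.
\end{equation}
The next lemma is the packing argument: these intervals are almost
disjoint.

\begin{lem}\label{lem:packing}
If $h$ and $h'$ are heads of $z$, with $h$ to the left of $h'$, then
$\max R_h\le\min R_{h'}+9$.
\end{lem}

\begin{proof}
Let $J$ be the set of cells occupied by $h$ at times $s-2L,\dots,s-L$.
Let $J'$ be the set of cells occupied by $h'$ at times $s-L,\dots,s$. By
lemma \ref{lem:territory}(iii), $\max J<\min J'$. By (P2), both
intervals have at least $j+2$ cells. So by \eqref{eq:range}, $J$ misses
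at most five cells of $R_h$, and $J'$ misses at most five cells of
$R_{h'}$. Therefore
$$\max R_h\le\max J+5\le\min J'+4\le\min R_{h'}+9.$$
\end{proof}

\begin{lem}\label{lem:quiet}
The configuration $z$ has a quiet interval inside $[1,6j]$ and a quiet
interval inside $[-6j,-1]$.
\end{lem}

\begin{proof}
If no head lies within distance $j$ of the cell $3j$, then
$[3j-2,3j+2]$ is quiet by \eqref{eq:forecast}. Otherwise let $h$ be such
a head. By \eqref{eq:range}, $R_h\subset[j-6,5j+6]\subset[1,6j]$.

Remove twelve cells from each end of $R_h$. By lemma \ref{lem:packing},
the remaining cells are at distance at least $3$ from $R_{h'}$, and
hence from $V_{h'}$, for every other head $h'$. Next remove the cells
within distance $2$ of $V_h$, of which there are at most $j-32$. At
least
$$(j+2)-24-(j-32)=10$$
cells remain, and they form at most two intervals. One of these contains
five consecutive cells, which form a quiet interval. The same argument
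applies at the cell $-3j$.
\end{proof}

\begin{lem}\label{lem:increment}
If $s\ge2L$, then $r(s+n)\le r(s)+8j$.
\end{lem}

\begin{proof}
Suppose that $x$ and $x'$ agree within distance $r(s)+8j$ of the origin.
Their traces at $0$ then agree up to time $s$, and $z=T^sx$ and
$z'=T^sx'$ agree on $[-8j,8j]$.

The two intervals of lemma \ref{lem:quiet} are also quiet in $z'$.
Indeed, the heads in $[-7j,7j]$ have the same forecasts in $z$ and $z'$,
and by \eqref{eq:forecast} no other forecast comes within distance $2$
of $[-6j,6j]$. So for $n$ steps these ten cells keep their states in
both orbits. Since $T$ has radius at most $5$, induction on $t\le n$
shows that $T^tz$ and $T^tz'$ agree on all cells between the two
intervals. In particular they agree at $0$.
\end{proof}

Subject to the existence of $M$, we can now prove the main result.

\begin{thm}\label{thm:main}
There is a sensitive cellular automaton on the full shift with $19$
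symbols for which $r(t)=O(\log^2t)$. In particular,
$\lambda^+(x)=\lambda^-(x)=0$ for every configuration $x$, and
conjecture \ref{conj:BT} is false.
\end{thm}

\begin{proof}
With the machine of section \ref{sec:machine} we have
$|S|=1+3\cdot6=19$. Sensitivity is lemma \ref{lem:sensitive}.

For $j\ge40$, the time interval from $3^{j+3}$ to $3^{j+4}$ divides into
$2\cdot3^{43}$ intervals of length $3^{j-40}$, and lemma
\ref{lem:increment} applies to each of them. Hence
$$r(3^{j+4})\le r(3^{j+3})+16\cdot3^{43}j.$$
Summing over $j$ gives $r(3^k)=O(k^2)$. Since $r$ is non-decreasing,
$r(t)=O(\log^2t)$. The exponents vanish by \eqref{eq:I-r}.
\end{proof}

In dimension $d\ge2$, a sensitive linear CA over $\ZZ/m\ZZ$ has infinite
topological entropy \cite{DMM}. Theorem \ref{thm:main} shows that
nothing of the kind holds without linearity.

\begin{prop}\label{prop:entropy}
For every $d\ge1$ there is a sensitive $\ZZ^d$-CA with zero topological
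entropy, and another with finite positive topological entropy.
\end{prop}

\begin{proof}
Apply $T$ separately on each line parallel to the first axis. The
resulting CA is sensitive. A finite set $F$ has at most
$|S|^{|F|(2r(t)+1)}$ traces of length $t$, so the entropy is zero. Its
product with a $\ZZ^d$-CA of finite positive entropy, which exists by
\cite{Mey}, gives the second example.
\end{proof}

\section{\label{sec:machine}The SMART machine and its paths}

It remains to find $M$. We use the machine SMART of Cassaigne, Ollinger
and Torres-Avil\'es \cite{COT}. The recursive moves in lemma
\ref{lem:crossing} are theirs, and it is known that the head moves
$O(\log t)$ cells in $t$ steps (see \cite{GS,CS}). Lemma
\ref{lem:packing} needs upper and lower bounds which match up to an
additive constant, on every tape, so we give full proofs.

\subsection{Description of the machine}
Let $\Gamma=\{0,1,2\}$ and $Q=\{\OO,\II\}\times\{\pm1\}$. A state
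consists of a \emph{mode}, outward or inward, and a direction $e$. The
machine follows the table below, and then moves one cell in the
direction of its new state.
$$
\begin{array}{cc|cc}
\text{state}&\text{reads}&\text{writes}&\text{new state}\\ \hline
(\OO,e)&0&1&(\OO,-e)\\
(\OO,e)&\gamma\ne0&\gamma&(\II,-e)\\
(\II,e)&0&2&(\OO,e)\\
(\II,e)&1&0&(\OO,e)\\
(\II,e)&2&0&(\II,-e)
\end{array}
$$

\subsection{Recursive crossings}
Put $\tau_k=(3^{k+1}-1)/2$, so that $\tau_0=1$ and
$\tau_{k+1}=3\tau_k+1$.

\begin{lem}\label{lem:crossing}
Suppose that the head has written on cell $p$ and is leaving it in state
$(m,e)$. Let $p'=p+(k+1)e$, and suppose that the $k$ cells between $p$
and $p'$ hold $0$. Suppose also that either $m=\OO$ and cell $p$ is
non-zero, or $m=\II$ and cell $p'$ is non-zero. Then after $\tau_k$
moves the head arrives at $p'$ in state $(m,e)$, with the tape as it
was. Meanwhile it stays in the interval with endpoints $p$ and $p'$.
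\end{lem}

We call these paths \emph{$k$-crossings}, and denote them by $\OO_k$ and
$\II_k$ according to the mode.

\begin{proof}
The case $k=0$ is a single move. Assume the lemma for $k$, and let $k+1$
zeros separate $p$ from $p'$.

If $m=\OO$, the head goes to $p'-e$ by $\OO_k$ and writes $1$ there. It
returns to $p$ by $\OO_k$, reads a non-zero symbol, and goes to $p'-e$
again by $\II_k$. It replaces the $1$ by $0$ and moves to $p'$ in state
$(\OO,e)$.

If $m=\II$, the head moves to $p+e$ and writes $2$ there. It goes to
$p'$ by $\OO_k$, reads a non-zero symbol, and returns to $p+e$ by
$\II_k$. It replaces the $2$ by $0$ and goes to $p'$ by $\II_k$.

Both paths have $3\tau_k+1$ moves.
\end{proof}

Writing $\mv$ for a single move, the proof shows that crossings are
generated by the substitution
\begin{equation}\label{eq:substitution}
\OO_{k+1}=\OO_k\,\OO_k\,\II_k\,\mv,\qquad
\II_{k+1}=\mv\,\OO_k\,\II_k\,\II_k.
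\end{equation}
These paths resemble the Hilbert paths in \cite{Mey}. By
\eqref{eq:substitution}, if $k\ge j$ then $\OO_k$ begins with a
$j$-crossing, and $\II_k$ begins one after at most one move. In both
cases the $j$-crossing has the direction of the $k$-crossing.

\subsection{Bounding the range of a run}

\begin{lem}\label{lem:range}
The machine satisfies (P1), (P2) and (P3).
\end{lem}

\begin{proof}
For (P3) take $q_0=(\OO,+1)$. The given configuration is the one reached
after the first move of $\OO_k$ from cell $0$, for every $k$. So the
head never visits a negative cell. By \eqref{eq:substitution}, after
completing $\OO_k$ at cell $k+1$ it returns to cell $0$. This proves
(P3).

Now consider an arbitrary finite run. After changing cells which it does
not reach, we may assume that the tape has only finitely many zeros. We
continue the run forever.

Call a configuration of the machine \emph{regular} unless the head is in
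mode $\II$ and reads $0$. Suppose that the head of a regular
configuration is at $p$ with direction $e$. Let $b$ be the first
non-zero cell among $p-e,p-2e,\dots$. The \emph{order} of the
configuration is the number $k$ of cells strictly between $b$ and $p$.
Its \emph{span} is the interval with endpoints $b$ and $p$. By lemma
\ref{lem:crossing}, a regular configuration leads to another one in one
of four ways.
\begin{enumerate}
\item[(a)] In mode $\OO$, reading $0$: the head performs
$\OO_k\,\II_k\,\mv$ and arrives at $p+e$ in state $(\OO,e)$. The new
order is $k+1$.
\item[(b)] In mode $\OO$, reading $1$ or $2$: the head performs $\II_k$
and arrives at $b$ in state $(\II,-e)$. The new order is $k$.
\item[(c)] In mode $\II$, reading $1$: the head moves to $p+e$ in state
$(\OO,e)$. The new order is $k+1$.
\item[(d)] In mode $\II$, reading $2$: the head performs $\II_k$ and
arrives at $b$ in state $(\II,-e)$. The new order is at least $k+1$.
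\end{enumerate}
In every case the new span contains the old span and all cells visited
on the way.

Let $c_0$ be the first regular configuration of the run. It occurs at
time $0$ or $1$, and its span contains the initial position of the head.
Let $c_1,c_2,\dots$ be the configurations obtained from it by (a)--(d).
Case (b) is always followed by (c) or (d). So the orders tend to
infinity, and the transitions which start at a given order $k$ take at
most $2\tau_k+1=3^{k+1}$ steps in total.

Let $c_i$ be the first of these configurations with order at least $j$,
and let its head be at $p$ with direction $e$. It occurs no later than
time
$$1+\sum_{k<j}3^{k+1}=\tau_j.$$
Let $W$ be the interval with endpoints $p+e$ and $p-(j+2)e$, which has
$j+4$ cells. All cells visited up to $c_i$ lie in $W$. For $i=0$ these
cells are $p$ and possibly $p-e$. For $i>0$ they are $p$ and cells in
the span of $c_{i-1}$. That span has at most $j+1$ cells, and it extends
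in direction $-e$ from $p$ or from $p-e$.

Within two moves after $c_i$, the head begins a $j$-crossing in
direction $-e$ from one of the cells $p+e$, $p$, $p-e$. In cases (a),
(b) and (d) this follows from the observation after
\eqref{eq:substitution}. In case (c) the head first moves to $p+e$, and
then (a) or (b) applies.

This $j$-crossing lies in $W$ and has $\tau_j\ge3^j$ moves, which proves
(P1). It visits $j+2$ cells and is complete by time
$2\tau_j+2\le3^{j+2}$, which proves (P2).
\end{proof}

The proof of theorem \ref{thm:main} is now complete.

\section{\label{sec:measure}Mixing and ergodicity of surjective CA}

The automaton $T$ destroys heads and is not surjective. For a surjective
CA there is a second way to compare topological with quantitative chaos,
namely through the invariant measure $\mu$. Ergodicity of $\mu$ implies
transitivity, since $\mu$ has full support. For linear CA over
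$\ZZ/m\ZZ$ the converse holds \cite{CFMM}. As far as we know, it has
been open whether the converse holds in general. We show that it fails,
even for reversible and topologically mixing automata.

Here the transmission of information consumes a resource, of which a
$\mu$-typical configuration has too little. Gilman \cite{Gilman} used an
imbalance of densities to a similar end, in a non-surjective automaton.
Our proof of mixing is related to Schaeffer's diffusion argument for
physically universal automata \cite{Schaeffer}.

A cell consists of a \emph{gate} $g\in\{0,1\}$, which is \emph{open} if
$g=1$, and four \emph{lanes} $a_v\in\{0,1,*\}$, indexed by
$v\in\{\pm1,\pm2\}$. So there are $162$ states. The \emph{weight} of a
cell is
$$\omega=4g+|\{v:\ a_v=1\}|.$$

Let $\pi$ exchange the states $(0;1,1,1,1)$ and $(1;0,0,0,0)$ in every
cell, and fix all other states. It preserves weights. For $v\in\{1,2\}$,
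let $C_v$ act on the lanes $\pm v$ as follows, for all $i$ at once.
\begin{itemize}
\item If gate $i$ is open, the symbol $a_v(i)$ goes to lane $v$ of cell
$i+1$, and $a_{-v}(i+1)$ goes to lane $-v$ of cell $i$.
\item If gate $i$ is closed, the symbol $a_v(i)$ goes to lane $-v$ of
cell $i$, and $a_{-v}(i+1)$ goes to lane $v$ of cell $i+1$.
\end{itemize}
The maps $C_1$ and $C_2$ leave the gates unchanged, commute, and are
bijective. So
$$U=C_1C_2^2\,\pi$$
is a reversible CA.

Let $\rho$ exchange each lane $v$ with the lane $-v$. Then $\rho$
commutes with $\pi$, and $\rho C_v\rho=C_v^{-1}$. Hence
\begin{equation}\label{eq:reversal}
U^{-1}=(\pi\rho)\,U\,(\pi\rho).
\end{equation}

Call a configuration \emph{free} if all its gates are open and no cell
is in state $(1;0,0,0,0)$. On a free configuration, $U$ simply
translates each lane $v$ by $v$ cells. Call the state $(1;1,1,1,1)$
\emph{full}.

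\begin{lem}\label{lem:flood}
If all but finitely many cells of $x$ are full, then $U^tx$ is free
whenever $|t|$ is large enough.
\end{lem}

\begin{proof}
Suppose that the cells outside $[-N,N]$ are full. We follow the forward
orbit through the individual stages $\pi,C_2,C_2,C_1$. The map $\pi$
fixes any cell which has an open gate and a $1$ in some lane. By
induction on the stages, each cell $i>N$ therefore always has an open
gate and $a_{-1}=a_{-2}=1$.

Say that a cell is \emph{saturated from time $t$} if at all stages from
then on it has an open gate and $a_1=a_2=1$. By the same induction, all
cells $i<-N$ are saturated from time $0$.

Suppose that cell $i-1$ is saturated from time $t$. Every later
application of $C_v$ puts a $1$ in lane $v$ of cell $i$. So cell $i$ has
$a_1=a_2=1$ at every time after $t$, and if its gate is open at such a
time, it is saturated from then on. If the gate stays closed throughout
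the step from $t+1$ to $t+2$, the incoming symbols are reflected. The
state at time $t+2$ is then $(0;1,1,1,1)$, and $\pi$ opens the gate. In
all cases cell $i$ is saturated from time $t+3$.

After finitely many steps all cells $i\le N$ are saturated, and the
configuration is free from then on. The claim for negative $t$ follows
from \eqref{eq:reversal}, since the involution $\pi\rho$ fixes the full
state and maps free configurations to free configurations.
\end{proof}

\begin{lem}\label{lem:mixing}
The automaton $U$ is topologically mixing.
\end{lem}

\begin{proof}
Given two patterns on $[-N,N]$, extend them by full cells to
configurations $x$ and $y$. Call a lane entry other than $1$ a
\emph{hole}. By lemma \ref{lem:flood}, there are $t_1$ and $R\ge N$ such
that both $U^tx$ and $U^ty$ have the following properties:
\begin{itemize}
\item for all $t\in\ZZ$, the cells at distance more than $2|t|+R$ from
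$0$ are full;
\item for $|t|\ge t_1$ the configuration is free, and its holes in lane
$v$ are within distance $R$ of the cell $vt$.
\end{itemize}

Let $n$ be large compared with $t_1$, $R$ and the radius of $U$. For
$0\le t\le n$ put $x^t=U^tx$ and $y^t=U^{t-n}y$. Let $w^t$ be obtained
from the all-full configuration by inserting the holes and the closed
gates of both $x^t$ and $y^t$. We check that this is well defined, and
that $Uw^t=w^{t+1}$ for $t<n$.

If $t\le n/4$, the non-full cells of $x^t$ are within $n/2+R$ of the
origin, while those of $y^t$ are at least $3n/4-R$ away from it. The two
parts are far apart, so they evolve independently for one step. The case
$t\ge3n/4$ is symmetric.

If $n/4\le t\le3n/4$, both $x^t$ and $y^t$ are free. In any one lane
their holes are at least $n-2R$ apart, so $w^t$ is well defined. Holes
of $x^t$ in different lanes are at least $n/4-2R$ apart, and the same
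holds for $y^t$. So no cell of $w^t$ has more than two holes, and $w^t$
is free. Thus $U$ acts on all three configurations by translating the
lanes, and $Uw^t=w^{t+1}$.

Finally, $w^0$ agrees with $x$ on $[-N,N]$, and $U^nw^0=w^n$ agrees with
$y$ there.
\end{proof}

Write $\omega_i$ for the weight of cell $i$. We call the cell $p$ a
\emph{barrier} if
\begin{equation}\label{eq:barrier}
\sum_{i=p-k}^{p}\omega_i<4(k+1)\qquad\text{for all }k\ge0.
\end{equation}
The case $k=0$ shows that the gate of a barrier is closed.

\begin{lem}\label{lem:barrier}
A barrier of $x$ is also a barrier of $Ux$.
\end{lem}

\begin{proof}
Since $\pi$ preserves weights, it is enough to consider $C_v$. No weight
passes between $p$ and $p+1$. If gate $p-k-1$ is closed, the total
weight of $[p-k,p]$ is unchanged. If it is open, then cell $p-k-1$ keeps
the four units of weight in its gate, and passes at most
$\omega_{p-k-1}-4$ units to the right. The new weight of $[p-k,p]$ is
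then at most
$$\sum_{i=p-k-1}^{p}\omega_i-4<4(k+2)-4=4(k+1).$$
\end{proof}

\begin{thm}\label{thm:measure}
There is a reversible, topologically mixing cellular automaton $U$ on a
one-dimensional full shift for which $\mu$ is not ergodic. Moreover, for
$\mu$-almost every configuration the trace in every finite set is
periodic, and $h_\mu(U)=0$.
\end{thm}

\begin{proof}
Mixing is lemma \ref{lem:mixing}. Let $E$ be the event that $0$ is a
barrier. Under $\mu$ the weights are independent and identically
distributed, with mean $2+\frac43<4$. Condition \eqref{eq:barrier} says
that a random walk with bounded steps and negative drift stays negative
forever, so $\mu(E)>0$. The gate of a barrier is closed, so
$\mu(E)\le\frac12$. By lemma \ref{lem:barrier} we have $E\subset
U^{-1}E$, and these two sets have the same measure. Hence $\mu$ is not
ergodic.

By the ergodic theorem for the shift, almost every configuration has
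barriers arbitrarily far away in both directions. Let $p<p'$ be
barriers. Their gates stay closed at every stage, so the cells of
$[p+1,p']$ evolve as a finite system with reflecting ends. One step of
this system is a permutation of a finite set, so its evolution is
periodic.

Thus the law of the trace in any finite set is concentrated on the
countable set of periodic sequences. Such a stationary process has
entropy zero, and so $h_\mu(U)=0$.
\end{proof}

Applying $U$ separately on each line parallel to the first axis gives an
automaton with the same properties in every dimension.

\section{\label{sec:remarks}Concluding remarks and questions}

The bound in theorem \ref{thm:main} is within a logarithmic factor of
the best possible. A single cell has at most $|S|^{2r(t)+1}$ traces of
length $t$. If this number is at most $t$ for some $t$, then by the
Morse--Hedlund theorem there are only finitely many infinite traces. Two
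powers of the automaton then coincide, and it is not sensitive. So every
sensitive CA has $r(t)\ge c\log t$ for some $c>0$ and all large $t$.

\begin{question}
Is there a sensitive CA on a full shift with $r(t)=O(\log t)$?
\end{question}

Our counterexample to conjecture \ref{conj:BT} depends on erasing heads
which are too close together, and we do not know how to avoid this. The
automaton $U$ of section \ref{sec:measure} is reversible, but in a free
configuration it carries signals at positive speed.

\begin{question}
Does conjecture \ref{conj:BT} hold for surjective CA? Must a transitive
CA on a full shift with at least two symbols have positive topological
entropy?
\end{question}

\end{document}
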